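\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\w}{\wedge}
\newcommand{\ip}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Unit Killing fields and the Maurer--Cartan equations]
{Unit Killing Fields on Nearly K\"ahler Manifolds and the
Maurer--Cartan Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moroianu, Nagy and Semmelmann
that a complete, non--K\"ahler, nearly K\"ahler $6$--manifold with a unit
Killing vector field is finitely covered by the $3$--symmetric space
$S^3\times S^3$. The field determines coframes satisfying part of the
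Maurer--Cartan equations of $\SU(2)\times\SU(2)$, and Stokes' theorem
supplies the rest.
\end{abstract}

\maketitle

\section{Introduction}

Nearly K\"ahler (NK) manifolds are the almost Hermitian manifolds for
which $\nabla J$ is totally skew--symmetric. Dimension $6$ has a special
place in their theory. There the non--K\"ahler ones are Einstein with
positive scalar curvature \cite{Gray}, and their cones carry parallel
$G_2$--structures \cite{Baer}. They are also among the building blocks in
Nagy's structure theorem \cite{Nagy}.

For a long time the only compact simply connected examples known were
$S^6$, $S^3\times S^3$, $\mathbb{C}P^3$ and the flag manifold $F(1,2)$,
which exhaust the homogeneous ones \cite{Butruille}. Foscolo and Haskins
\cite{FH} found two of cohomogeneity one, and a recent preprint of Zhou
\cite{Zhou} presents infinitely many of cohomogeneity two. Thus continuous
symmetry alone does not force homogeneity. Moroianu, Nagy and Semmelmann
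\cite{MNS} showed that a single Killing field of \emph{constant length}
does.

Their proof, the only one we know of, has three stages. First, a study of
four transversal complex structures and a change of metric produce a local
K\"ahler--Einstein quotient with an opposite almost K\"ahler structure.
Next, this structure is shown to be integrable by the Weitzenb\"ock formula
of Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM}, a pointwise form of
Sekigawa's integral formula \cite{Sekigawa}. Finally, a holonomy reduction,
a result of \cite{Nagy}, the Ambrose--Singer theorem and the classification
in \cite{Butruille} identify the manifold.

The proof given here needs no quotient, no curvature tensor and no
classification. Once the Killing field is known to preserve $J$, it uses
only exterior differentiation, Stokes' theorem and Cartan's theorem on
Maurer--Cartan forms. Several ideas come from earlier work. The horizontal
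$2$--forms of Section 3 all occur in \cite{MNS}, as does the plan of
integrating a transversal identity over the whole manifold. Reducing an
$\SU(3)$--structure along a symmetry by means of differential forms is a
standard technique (see \cite{CT,RS}). The function which we show to vanish
is an analogue of the twist of a Monge--Amp\`ere foliation, whose
holomorphicity along the leaves is a classical tool (see \cite{Burns}).

Section 2 lists the standard facts we rely on and shows that the Killing
field preserves the $\SU(3)$--structure. In Section 3 we construct local
coframes in which $g$ and $J$ have the same expression as in the
left--invariant coframe of $S^3\times S^3$. Section 4 shows that these
coframes differ from Maurer--Cartan coframes by two functions and one
$1$--form. On a compact manifold the functions vanish and the $1$--form is
closed. In Section 5 we integrate the resulting equations and obtain the
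theorem of \cite{MNS}, stated here with the standing conventions of that
paper made explicit.

\begin{theorem}\label{main}
Let $(M^6,g,J)$ be a connected, complete, non--K\"ahler NK manifold with a
Killing vector field of unit length. Then the universal cover of $M$ is a
finite cover. After a constant rescaling of $g$, it is isomorphic, as an
almost Hermitian manifold, to $S^3\times S^3$ with its canonical NK
structure.
\end{theorem}

\section{Nearly K\"ahler Manifolds and Their Killing Fields}

Write $\Omega=g(J\cdot,\cdot)$ for the fundamental form. We take as known
the following basic description of NK manifolds in dimension $6$
(\cite{Gray,Reyes,Baer}; see also \cite[Section 2]{Foscolo}).

\begin{proposition}\label{basic}
Let $(M^6,g,J)$ be a connected, non--K\"ahler NK manifold. After
multiplying $g$ by a positive constant, the following hold.
\begin{enumerate}
\item There is an $\SU(3)$--structure with fundamental form $\Omega$ and
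complex volume form $\psi^++i\psi^-$, where $\psi^-=*\psi^+$, such that
\begin{equation}\label{nk}
d\Omega=3\psi^+,\qquad d\psi^-=-2\,\Omega\w\Omega .
\end{equation}
\item $\Ric=5g$.
\item The form $\varphi=r^2dr\w\Omega+r^3\psi^+$ is a parallel
$G_2$--structure on the cone $\big((0,\infty)\times M,\ dr^2+r^2g\big)$.
\end{enumerate}
\end{proposition}

This normalization is used from now on. The next statement is well known,
and is proved with Killing spinors in \cite{MNS}. We include the usual
argument on the cone.

\begin{lemma}\label{preserve}
If $M$ is compact and $\xi$ is a Killing field without zeros, then the flow
of $\xi$ preserves $\Omega$, $\psi^+$ and $\psi^-$.
\end{lemma}

\begin{proof}
The flow acts on the cone by orientation--preserving isometries. Hence the
pull--backs of $\varphi$ are parallel and lie, at each point, in the
$\SO(7)$--orbit of $\varphi$. The tangent space of this orbit at $\varphi$
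is the image of the injective map $V\mapsto V\ip{*\varphi}$
(see \cite{Bryant}). Therefore $L_\xi\varphi=V\ip{*\varphi}$ for a parallel
vector field $V$ on the cone.

The function $u=\langle V,\partial_r\rangle$ does not depend on $r$. The
covariant derivative of $r\partial_r$ is the identity, so $ru$ has gradient
$V$ and vanishing Hessian. Along $r=1$ this gives $\nabla du=-ug$. By
Obata's theorem \cite{Obata}, a complete connected manifold on which this
equation has a non--zero solution is the unit sphere. Since every vector
field on $S^6$ has a zero, $u=0$. Thus $V=0$ and $L_\xi\varphi=0$, which
means that $L_\xi\Omega=0$ and $L_\xi\psi^+=0$. The flow then preserves
$\psi^-=*\psi^+$ as well.
\end{proof}

We also describe the model. Choose a basis $X_0,X_1,X_2$ of
$\mathfrak{su}(2)$ with $[X_j,X_k]=-X_l$ for every cyclic permutation
$(j,k,l)$ of $(0,1,2)$, and declare it orthonormal. The dual
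left--invariant forms $\sigma_j$ and $\tau_j$ on the two factors of
$\SU(2)\times\SU(2)$ satisfy the Maurer--Cartan equations
\begin{equation}\label{mc}
d\sigma_j=\sigma_k\w\sigma_l,\qquad d\tau_j=\tau_k\w\tau_l .
\end{equation}
The canonical NK structure of $S^3\times S^3$ is that of the
$3$--symmetric space $\SU(2)^3/\Delta\SU(2)$. It becomes left--invariant
on $\SU(2)\times\SU(2)$ under the identification $(x,y)\mapsto[x,y,1]$.
The metric is the normal one, proportional to
$|X|^2+|Y|^2-\frac13|X+Y|^2$. The almost complex structure is
$J=(2\Theta+1)/\sqrt3$, where $\Theta(X,Y)=(-Y,X-Y)$ comes from the cyclic
permutation of the three factors. With a suitable choice of scale this reads
\begin{equation}\label{model}
g=\frac19\sum_{j=0}^2\big(\sigma_j^2+\tau_j^2-\sigma_j\odot\tau_j\big),
\qquad
\Omega=\frac1{6\sqrt3}\sum_{j=0}^2\sigma_j\w\tau_j ,
\end{equation}
where $\sigma\odot\tau=\frac12(\sigma\otimes\tau+\tau\otimes\sigma)$.

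\section{The Adapted Coframes}

In this section and the next, $M$ is compact and $\xi$ is a unit Killing
field. Let $\zeta$ and $\eta=\xi\ip\Omega$ be the $1$--forms dual to $\xi$
and $J\xi$. We call a form \emph{horizontal} if its interior products with
$\xi$ and $J\xi$ vanish. Define horizontal $2$--forms
$\omega_1,\omega_2,\omega_3$ by
\begin{equation}\label{split}
\Omega=\zeta\w\eta+\omega_1,\qquad
\psi^++i\psi^-=(\zeta+i\eta)\w(\omega_2+i\omega_3).
\end{equation}
They form an $\SU(2)$--structure on $H=\{\xi,J\xi\}^\perp$. That is, $H$
has local orthonormal coframes $e_1,e_2,f_1,f_2$, unique up to the action
of $\SU(2)$, in which
\begin{equation}\label{normal}
\begin{gathered}
\omega_1=e_1\w f_1+e_2\w f_2,\qquad
\omega_2=-e_1\w f_2-f_1\w e_2,\\
\omega_3=e_1\w e_2-f_1\w f_2 .
\end{gathered}
\end{equation}
In particular $\omega_j\w\omega_k=\delta_{jk}\,v$, where
$v=\omega_1\w\omega_1$ orients $H$.

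\begin{lemma}\label{diff}
Put $\chi=d\zeta+3\omega_3$. Then
\begin{equation}\label{d}
d\eta=-3\omega_2,\qquad d\omega_1=-\eta\w\chi,\qquad
d\chi=12\,\eta\w\omega_1 .
\end{equation}
Moreover, $\hat\omega=\frac12(d\zeta-\omega_3)$ is horizontal and satisfies
$\hat\omega\w\omega_j=0$ for $j=1,2,3$ and $\hat\omega\w\hat\omega=-v$.
\end{lemma}

\begin{proof}
By (\ref{split}), $\psi^+=\zeta\w\omega_2-\eta\w\omega_3$ and
$\psi^-=\zeta\w\omega_3+\eta\w\omega_2$. Lemma \ref{preserve}, Cartan's
formula and (\ref{nk}) give
\[
d\eta=-\xi\ip d\Omega=-3\omega_2,\qquad
d\omega_3=d(\xi\ip\psi^-)=-\xi\ip d\psi^-=4\,\eta\w\omega_1 .
\]
These are the first and third equations of (\ref{d}), and they show that
$\omega_2$ is closed. Substituting them back in the two equations
(\ref{nk}), we obtain
\[
d\omega_1=-\eta\w\chi,\qquad d\zeta\w\omega_3=v .
\]
The last equation gives $(Z\ip d\zeta)\w\omega_3=0$ for $Z=\xi$ and
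$Z=J\xi$. Since $\omega_3$ has rank $4$, it follows that $d\zeta$ is
horizontal, and so is $\chi$.

Now differentiate the identities $\omega_1\w\omega_2=0$ and
$\omega_1\w\omega_1=\omega_2\w\omega_2$. The result is
$\chi\w\omega_2=\chi\w\omega_1=0$, that is,
\[
d\zeta\w\omega_2=0,\qquad d\zeta\w\omega_1=0 .
\]
Differentiating the second of these gives $d\zeta\w\chi=0$, so
$d\zeta\w d\zeta=-3v$. Hence $\hat\omega\w\omega_j=0$ for all $j$, and
$\hat\omega\w\hat\omega=\frac14(-3-2+1)v=-v$.
\end{proof}

Thus $\hat\omega$ is an anti--self--dual form on $H$ with the same length
as $e_1\w e_2+f_1\w f_2$. The group $\SU(2)$ acts on anti--self--dual forms
through the double cover $\SU(2)\to\SO(3)$. We may therefore choose the
coframe in (\ref{normal}) so that
\[
\hat\omega=e_1\w e_2+f_1\w f_2 .
\]
The remaining freedom is a circle, which rotates $(e_1,e_2)$ and
$(f_1,f_2)$ by the same angle. Put $e_0=\zeta$, $f_0=\eta$ and
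\[
\sigma_j=3e_j-\sqrt3f_j,\qquad \tau_j=3e_j+\sqrt3f_j\qquad(j=0,1,2),
\]
\[
\alpha=\sigma_1+i\sigma_2,\qquad\beta=\tau_1+i\tau_2 .
\]
We call such a local coframe $(\sigma_j,\tau_j)$ of $M$ \emph{adapted}.
The forms $\sigma_0$ and $\tau_0$ are globally defined, and a change of
adapted coframe replaces $(\alpha,\beta)$ by $(e^{it}\alpha,e^{it}\beta)$
for a real function $t$.

\begin{proposition}\label{coframe}
In an adapted coframe, $g$ and $\Omega$ are given by (\ref{model}), and
\begin{equation}\label{system}
\begin{gathered}
d\sigma_0=\tfrac i2\,\alpha\w\ba,\qquad d\tau_0=\tfrac i2\,\beta\w\bb,\\
d(\alpha\w\bb)=i(\sigma_0-\tau_0)\w\alpha\w\bb .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Formulas (\ref{model}) follow from
$\sigma_j^2+\tau_j^2-\sigma_j\odot\tau_j=9(e_j^2+f_j^2)$ and
$\sigma_j\w\tau_j=6\sqrt3\,e_j\w f_j$. Next,
\[
de_0=\omega_3+2\hat\omega=3e_1\w e_2+f_1\w f_2,\qquad
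df_0=3(e_1\w f_2+f_1\w e_2),
\]
so $d\sigma_0=\sigma_1\w\sigma_2=\frac i2\alpha\w\ba$ and
$d\tau_0=\tau_1\w\tau_2=\frac i2\beta\w\bb$. Finally
$\chi=6e_1\w e_2-2f_1\w f_2$, whence
\[
\alpha\w\bb=\sigma_1\w\tau_1+\sigma_2\w\tau_2
-i(\sigma_1\w\tau_2+\tau_1\w\sigma_2)=6\sqrt3\,\omega_1-3i\chi .
\]
By (\ref{d}), the differential of this form is
\[
\eta\w(-6\sqrt3\,\chi-36i\,\omega_1)=-2\sqrt3\,i\,\eta\w\alpha\w\bb ,
\]
and $-2\sqrt3\,\eta=\sigma_0-\tau_0$.
\end{proof}

\section{The Integral Formula}

The NK equations will not be needed again, as everything follows from
(\ref{system}). Conjugating its last equation shows that this system is
symmetric under the exchange of $(\sigma_0,\alpha)$ and $(\tau_0,\beta)$.

\begin{lemma}\label{torsion}
For each adapted coframe there are a unique real $1$--form $\rho$ and
unique complex functions $a,b$ such that
\begin{equation}\label{structure}
\begin{aligned}
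d\alpha&=i(\sigma_0+\rho)\w\alpha+a\,\ba\w\bb,\\
d\beta&=i(\tau_0+\rho)\w\beta+b\,\ba\w\bb .
\end{aligned}
\end{equation}
Multiplying $\alpha$ and $\beta$ by $e^{it}$ changes $(\rho,a,b)$ into
$(\rho+dt,\,e^{3it}a,\,e^{3it}b)$.
\end{lemma}

\begin{proof}
The form $\alpha\w\ba$ is closed by (\ref{system}). Wedging this fact and
the last equation of (\ref{system}) with $\alpha$, we find
\[
d\alpha\w\alpha\w\ba=0,\qquad d\alpha\w\alpha\w\bb=0 .
\]
So $d\alpha\w\alpha$ is a multiple of $\ba\w\bb\w\alpha$. In other words
$d\alpha=\kappa\w\alpha+a\,\ba\w\bb$, with a unique function $a$ and a
complex $1$--form $\kappa$ which is unique modulo $\alpha$. Now
\[
0=d(\alpha\w\ba)=(\kappa+\bar\kappa)\w\alpha\w\ba ,
\]
so $\kappa+\bar\kappa=c\alpha+\bar c\ba$ for some function $c$. Replacing
$\kappa$ by $\kappa-c\alpha$, we get
\[
d\alpha=i\lambda\w\alpha+a\,\ba\w\bb
\]
with a unique real $1$--form $\lambda$. By symmetry,
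$d\beta=i\mu\w\beta+b\,\ba\w\bb$ with $\mu$ real. Then
$d(\alpha\w\bb)=i(\lambda-\mu)\w\alpha\w\bb$. Comparison with
(\ref{system}) shows that $(\lambda-\sigma_0)-(\mu-\tau_0)$ is a
combination of $\alpha$ and $\bb$. Being real, it vanishes, and we put
$\rho=\lambda-\sigma_0=\mu-\tau_0$. The transformation rule follows from
uniqueness.
\end{proof}

\begin{proposition}\label{vanish}
For every adapted coframe, $a=b=0$ and $d\rho=0$.
\end{proposition}

\begin{proof}
Write $S=d\sigma_0=\frac i2\alpha\w\ba$ and
$T=d\tau_0=\frac i2\beta\w\bb$, and put
\[
\nu=2\sigma_0+\tau_0+3\rho,\qquad Da=da-ia\nu .
\]
Equations (\ref{structure}) give
\[
d(\ba\w\bb)=-i(\sigma_0+\tau_0+2\rho)\w\ba\w\bb
+\bar a\,\alpha\w\beta\w\bb+\bar b\,\alpha\w\ba\w\beta .
\]
Since $S\w\alpha=0$, differentiating the first equation of
(\ref{structure}) therefore yields
\begin{equation}\label{dd}
i\,d\rho\w\alpha+Da\w\ba\w\bb+|a|^2\alpha\w\beta\w\bb
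+a\bar b\,\alpha\w\ba\w\beta=0 .
\end{equation}
Wedging (\ref{dd}) with $\alpha$ gives $Da\w\alpha\w\ba\w\bb=0$. Hence, for
some function $p$,
\begin{equation}\label{hol}
Da\equiv p\,\bb\pmod{\alpha,\ba}.
\end{equation}
Wedging (\ref{dd}) with $\ba$ gives $d\rho\w S=2|a|^2S\w T$. As
$d\nu=2S+T+3\,d\rho$ and $S\w S=0$, we obtain
\begin{equation}\label{curv}
d\nu\w S=(1+6|a|^2)\,S\w T .
\end{equation}

By Lemma \ref{torsion}, a change of adapted coframe multiplies both $a$ and
$Da$ by $e^{3it}$. So $\gamma=i\bar a\,Da$ is a globally defined $1$--form
on $M$. From $\gamma=i\bar a\,da+|a|^2\nu$ we get
\[
d\gamma=i\,\overline{Da}\w Da+|a|^2d\nu .
\]
Now $S$ is closed, $d(\sigma_0\w\tau_0)=S\w\tau_0-\sigma_0\w T$, and
$\gamma\w S\w T=0$ by (\ref{hol}). Therefore
$d(\gamma\w S\w\sigma_0\w\tau_0)=d\gamma\w S\w\sigma_0\w\tau_0$, and
(\ref{hol}) and (\ref{curv}) give
\[
d(\gamma\w S\w\sigma_0\w\tau_0)
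=\big(2|p|^2+|a|^2+6|a|^4\big)\,S\w T\w\sigma_0\w\tau_0 .
\]
The form $S\w T\w\sigma_0\w\tau_0$ is a volume form on the compact manifold
$M$, so Stokes' theorem forces $a=0$. By symmetry $b=0$.

Equation (\ref{dd}) now reads $d\rho\w\alpha=0$, and by symmetry
$d\rho\w\beta=0$. Since $\rho$ is real, also $d\rho\w\ba=0$. A $2$--form
divisible by three independent $1$--forms is zero, so $d\rho=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Normalize $g$ as in Proposition \ref{basic}, and rescale the Killing field
so that it still has unit length. By Myers' theorem the universal cover of
$M$ is compact, so it is a finite cover. The Killing field lifts to it. We
may thus assume that $M$ is compact and simply connected.

By Proposition \ref{vanish} we can solve $dt=-\rho$ near any point. Lemma
\ref{torsion} then provides a local adapted coframe with $\rho=0$, and shows
that any two such coframes differ by a locally constant rotation. Since $M$
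is simply connected, there is a global one. For this coframe,
(\ref{system}) and (\ref{structure}) become
\[
d\sigma_0=\sigma_1\w\sigma_2,\quad d\alpha=i\sigma_0\w\alpha,\qquad
d\tau_0=\tau_1\w\tau_2,\quad d\beta=i\tau_0\w\beta .
\]
Taking real and imaginary parts, these are exactly the Maurer--Cartan
equations (\ref{mc}).

Cartan's theorem \cite[Chapter 3]{Sharpe} states that, on a simply connected
manifold, a Lie algebra valued $1$--form satisfying the Maurer--Cartan
equation is the pull--back of the Maurer--Cartan form by a map into the
group. So there is a map $F:M\to\SU(2)\times\SU(2)$ which pulls the
left--invariant coframe back to $(\sigma_j,\tau_j)$. In particular $F$ is a
local diffeomorphism. It is a covering because $M$ is compact, and a
diffeomorphism because the target is simply connected.

By Proposition \ref{coframe}, the metric and the fundamental form are given
by (\ref{model}) on both manifolds. Hence $F$ is an isomorphism of
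$(M,g,J)$ onto $S^3\times S^3$ with its canonical NK structure. \qed

\medskip

The proof also identifies the Killing field, since $F$ carries $\xi$ to the
left--invariant field $3(X_0,X_0)$. Conversely, this field has unit length
for the metric (\ref{model}), and it is Killing because that metric is
invariant under right translations by the diagonal subgroup.

\end{document}
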